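\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem'}{Theorem}

\begin{document}

\title{Eisenstein series and the collar metric:\\ a short proof of the Obitsu--Wolpert expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Substituting Eisenstein series into the formula for the hyperbolic metric of an annulus gives a closed-form approximation to the hyperbolic metric of a plumbed Riemann surface. An area count for disjoint horodiscs and one application of the maximum principle control the error. The expansion of Obitsu and Wolpert follows, with a constant independent of the surface.
\end{abstract}

\section{Introduction}

Two punctures of a hyperbolic surface $R$, with cusp coordinates $z$ and $w$, can be joined into a collar by the relation $zw=t$. Joining $n$ pairs produces a family $R_t$, $t=(t_1,\dots,t_n)$. The conformal structure of $R_t$ is explicit, whereas its hyperbolic metric $ds^2_{hyp}$ is known only as the solution of a nonlinear equation. The problem is to describe this solution for small $t$.

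Such degenerations were studied by L.~Bers \cite{Bers}. S.~Wolpert \cite{Wlp} interpolated between the metric $ds^2$ of $R$ and the hyperbolic metrics of annuli to form a {\em grafted metric} $dg_t^2$, and then corrected its curvature. M.~Wolf \cite{Wlf} obtained an expansion from harmonic maps. K.~Obitsu and Wolpert \cite[Thm.~4]{OW} expressed the first correction to $dg_t^2$ through the Eisenstein series $E_{k,1},E_{k,2}$, at $s=2$, of the $k^{th}$ pair of cusps. The series are cut off and transplanted to $R_t$, and the resulting functions $E^\dagger_{k,1},E^\dagger_{k,2}$ are called {\em meldings}. Grafting and melding depend on a radius $c_*$ and a cutoff function $\eta$; the definitions are recalled below. We give a short proof of their theorem.

\begin{theorem'}
For all small $t$,
\[
ds_{hyp}^2=dg_t^2\Bigl(1+\frac{4\pi^4}{3}\sum_{k=1}^n(\log|t_k|)^{-2}(E^\dagger_{k,1}+E^\dagger_{k,2})+O\bigl(\sum_{k=1}^n(-\log|t_k|)^{-3}\bigr)\Bigr)
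\]
in the intrinsic $C^1$-norm on $R_t$. The constant and the range of $t$ depend only on $c_*$ and $\eta$.
\end{theorem'}

Unpaired punctures are allowed, and the $t_k$ may tend to zero at unrelated rates. In \cite{OW} the constant also depends on a lower bound for the injectivity radius of $R$ outside the cusp regions. That dependence is removed here.

The proof rests on a substitution. Put $\ell_k=2\pi^2/(-\log|t_k|)$ and $\ell=\max_k\ell_k$. In terms of the height $y$ in a cusp, the hyperbolic metric of the $k^{th}$ annulus is $(\theta\csc\theta)^2ds^2$ with $\theta^2=\ell_k^2y^2$. The function $y^2$ exists only in the cusp, but it is the leading term of an Eisenstein series, which exists on all of $R$. We therefore replace $\theta^2$ by
\[
\Theta^2=\sum_{k=1}^n\ell_k^2(E_{k,1}+E_{k,2})
\]
and prove, up to the middle of every collar and with an absolute constant, that
\begin{equation}\label{closed}
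ds^2_{hyp}=(\Theta\csc\Theta)^2ds^2\,\bigl(1+O(\ell^3\Theta)\bigr).
\end{equation}
No cutoff function enters this formula or its proof. The metric $(\Theta\csc\Theta)^2ds^2$ would have curvature exactly $-1$ if the series had a single term. The other terms are small because they correspond to disjoint discs in the unit disc. The function $\Theta$ itself then serves as a barrier in the maximum principle. The Theorem follows from (\ref{closed}) by Taylor's formula.

R.~Melrose and X.~Zhu \cite{MZ1,MZ2} refined the result of \cite{OW} to an expansion to all orders, which they and R.~Mazzeo and J.~Swoboda \cite{MS} applied to the Weil--Petersson metric. Their method also begins with a grafted metric and inverts the linearized curvature operator, now on a blown-up family. We do not address the higher-order terms.

Several of our ingredients are borrowed. The link between the quadratic term of the annulus metric and the Eisenstein series is the observation of \cite{OW}. Comparing conformal metrics at a maximum of their ratio is L.~Ahlfors' method \cite{Ahl}, used for degenerations in \cite{Wlp}. Bounding an automorphic series by Euclidean area goes back to H.~Poincar\'e \cite{Poi}; for disjoint horoballs compare D.~Sullivan \cite{Sul}. Overlapping domains are used as in Schwarz's alternating method. To our knowledge the substitution (\ref{closed}) and the barrier $\Theta$ are new.

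\section{The plumbing family and the collar metric}

Let $R$ be a finite disjoint union of Riemann surfaces, with a complete finite-area metric $ds^2$ of curvature $-1$. The Laplacian $D$, the gradient $\nabla$ and its length always refer to $ds^2$. For a puncture $p$, write its component as $\mathbb H/\Gamma$, with $p$ at infinity and with stabilizer $\Gamma_{\mathbb Z}$ generated by $\zeta\mapsto\zeta+1$. The {\em cusp coordinate} is $z=e^{2\pi i\zeta}$ and the {\em height} is $y=\Im\zeta=-\log|z|/2\pi$. Besides uniformization we quote two textbook facts.

\begin{enumerate}
\item[(A)] The {\em cusp regions} $\{y>1\}/\Gamma_{\mathbb Z}$ embed in $R$ and are pairwise disjoint \cite[Thm.~4.4.6]{Bus}.
\item[(B)] A $C^2$ function $f$ on the Euclidean disc of radius $1/5$ about $0$ satisfies $|df(0)|\le C(\sup|f|+\sup|\Delta f|)$, where $\Delta$ is the Euclidean Laplacian and $C$ is absolute \cite[Thm.~3.9]{GT}.
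\end{enumerate}

Fix $n\ge1$ disjoint pairs of punctures. A component without a paired puncture is unaffected by plumbing, and we discard it. Let $c_*<1$ be such that the {\em plumbing discs} $\{0<|z|<c_*\}$ at the paired punctures are embedded and disjoint; any $c_*\le e^{-2\pi}$ will do. Let $z,w$ be the cusp coordinates of the $k^{th}$ pair and let $0<|t_k|<c_*^4$. The surface $R_t$ is obtained by deleting $\{|z|\le|t_k|/c_*\}$ and $\{|w|\le|t_k|/c_*\}$, for each $k$, and identifying what is left of the two discs by $zw=t_k$. The identified annuli form the $k^{th}$ {\em collar}. We call two identified points $q,q'$ of $R$ {\em twins}.

Define $\ell_k$ and $\ell$ as in the Introduction, and assume throughout that $\ell\le1/5$. On each plumbing disc of the $k^{th}$ pair put $\theta=\ell_ky$. Thus $\theta=\pi\log|z|/\log|t_k|$ on the $z$-disc, and twins satisfy $\theta(q)+\theta(q')=\pi$. Consequently the {\em collar metric}
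\[
ds_t^2=(\theta\csc\theta)^2ds^2=\Bigl(\frac{\ell_k}{2\pi\sin\theta}\Bigr)^2\Bigl|\frac{dz}{z}\Bigr|^2
\]
is the same whether computed from $z$ or from $w$. We write it as
\[
ds_t^2=e^{\phi(\theta^2)}ds^2,\qquad \phi(x)=\log\frac{x}{\sin^2\sqrt x}=\frac x3+\frac{x^2}{90}+\cdots.
\]
The function $\phi$ is analytic and nonnegative on $[0,\pi^2)$. Differentiating $\phi(\theta^2)=2\log\theta-2\log\sin\theta$ twice in $\theta$ and multiplying by $\theta^2$ gives
\begin{equation}\label{ode}
2x\phi'(x)+4x^2\phi''(x)=2(e^{\phi(x)}-1).
\end{equation}

Let $R(\alpha)$ denote $R$ with the subsets $\{\theta>\alpha\}$ of the plumbing discs removed. Since $|t_k|<c_*^4$, the plumbing gives a locally biholomorphic map from $R(3\pi/4)$ to $R_t$, by which we pull back functions and metrics. The smaller domain $R(\pi/2)$ already maps onto $R_t$. The larger domain has the advantage that each of its boundary points, at $\theta=3\pi/4$, has a twin in its interior, at $\theta=\pi/4$. All points with $\theta\ge\pi/4$ lie in cusp regions, because $\ell\le1/5$.

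\section{The area bound for $E(\zeta;2)$}

For a component $\mathbb H/\Gamma$ of $R$, the lifts of all the cusp regions form, by (A), a family of disjoint horodiscs $H$. Let $y_H$ be the imaginary part of a M\"obius transformation of $\mathbb H$ carrying $H$ to $\{\Im\zeta>1\}$. Then $H=\{y_H>1\}$ and
\begin{equation}\label{term}
D(y_H^2)=2y_H^2,\qquad |\nabla (y_H^2)|=2y_H^2.
\end{equation}
With a puncture $p$ placed at infinity, the cosets in $\Gamma_{\mathbb Z}\backslash\Gamma$ correspond to the horodiscs over $p$. The Eisenstein series of $p$ is therefore
\[
E_p(\zeta)=\sum_{\gamma\in\Gamma_{\mathbb Z}\backslash\Gamma}(\Im\gamma\zeta)^2=\sum_{H\text{ over }p}y_H(\zeta)^2.
\]
It is extended by zero to the other components of $R$.

\begin{definition}
Put $S=\sum_k\ell_k^2(E_{k,1}+E_{k,2})$ and $\Theta=\sqrt S$. The tail of $S$ is the function $r$ equal to $S-\theta^2$ in the cusp regions of the paired punctures and to $S$ elsewhere.
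\end{definition}

\begin{lemma}\label{area}
The function $S$ is smooth and positive, with $DS=2S$ and $|\nabla S|\le2S$. Outside the cusp regions $r\le4\ell^2$. In every cusp region $0\le r\le8\ell^2/y$ and $|\nabla r|\le2r$. On all of $R$,
\begin{equation}\label{defect}
\Theta r\le31\ell^3\qquad\mbox{and}\qquad 0\le4S^2-|\nabla S|^2\le16Sr.
\end{equation}
\end{lemma}

\begin{proof}
Send a given point of $\mathbb H$ to the center of the unit disc, and evaluate each $y_H$ there. The signed hyperbolic distance from the center to $\partial H$ is $-\log y_H$. Hence $H$ is a Euclidean disc of diameter $1-\tanh(-\frac12\log y_H)=2y_H/(1+y_H)$. These discs are disjoint, so comparing areas gives
\[
\sum_H\Bigl(\frac{y_H}{1+y_H}\Bigr)^2\le1.
\]
If the point lies in no horodisc, then every $y_H\le1$ and $\sum y_H^2\le4$. If it lies in $H_0$, at height $y$, then every other $y_H\le1$ and
\[
\sum_{H\ne H_0}y_H^2\le4\Bigl(1-\frac{y^2}{(1+y)^2}\Bigr)\le\frac8y.
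\]
The coefficients of the $y_H^2$ in $S$ lie in $[0,\ell^2]$, so the series converges and the bounds for $r$ hold.

Over a distance $d$ each term changes by a factor at most $e^{2d}$, and the length of its $m^{th}$ covariant derivative is a fixed multiple of the term. The series may therefore be differentiated termwise, and (\ref{term}) gives $DS=2S$, $|\nabla S|\le2S$ and $|\nabla r|\le2r$.

In the cusp region of a paired puncture,
\[
\Theta r\le\theta r+r^{3/2}\le(8+8^{3/2})\ell^3\le31\ell^3,\qquad |\nabla S|\ge2\theta^2-2r=2S-4r.
\]
Elsewhere $r=S\le8\ell^2$, and the bounds $\Theta r\le31\ell^3$ and $|\nabla S|\ge2S-4r$ are immediate. Finally $(2S+|\nabla S|)(2S-|\nabla S|)\le4S\cdot4r$.
\end{proof}

We note three consequences, the second because $DS=2\Theta\,D\Theta+2|\nabla\Theta|^2$:
\begin{equation}\label{barrier}
|\nabla\Theta|\le\Theta,\qquad D\Theta\le\Theta,\qquad S\le(3\pi/4)^2+8\ell^2<6\ \mbox{ on }R(3\pi/4).
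\end{equation}
In particular $\phi$ will be evaluated only on $[0,6]$, where it and its first two derivatives are bounded by absolute constants.

\section{The degeneration expansion}

We first prove the precise form of (\ref{closed}).

\begin{theorem}\label{subst}
There are absolute constants $\ell_0,C>0$ such that for $\ell\le\ell_0$ the hyperbolic metric of $R_t$ satisfies, on $R(\pi/2)$,
\[
ds^2_{hyp}=e^v(\Theta\csc\Theta)^2ds^2\qquad\mbox{with}\qquad |v|+|\nabla v|\le C\ell^3\Theta.
\]
\end{theorem}

\begin{proof}
On $R(3\pi/4)$ write $ds^2_{hyp}=e^uds^2$, so that $v=u-\phi(S)$. All constants in this proof are absolute.

{\bf The equation.} Both metrics have curvature $-1$, so $Du=2(e^u-1)$. By the chain rule, $D(\phi(S))=2S\phi'(S)+|\nabla S|^2\phi''(S)$. Subtracting and using (\ref{ode}), we obtain the exact equation
\begin{equation}\label{pde}
Dv=2e^{\phi(S)}(e^v-1)+Q,\qquad Q=\phi''(S)\,(4S^2-|\nabla S|^2).
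\end{equation}
By (\ref{defect}), $|Q|\le C_1\ell^3\Theta$.

{\bf The boundary and the punctures.} Let $q$ be a boundary point of $R(3\pi/4)$ and $q'$ its twin. The function $u-\phi(\theta^2)=\log(ds^2_{hyp}/ds_t^2)$ is defined on the collar of $R_t$, so it takes the same value at $q$ and $q'$. It differs from $v$ by $\phi(\theta^2+r)-\phi(\theta^2)=O(r)$. At both points $\Theta\ge\pi/4$, so $r=O(\ell^3)$ by (\ref{defect}). Since also $\theta\le\Theta\le\theta+\sqrt r$, we have
\begin{equation}\label{twin}
|v(q)-v(q')|\le C_2\ell^3,\qquad \Theta(q)-\Theta(q')\ge\frac\pi2-\sqrt8\,\ell>1.
\end{equation}

At an unpaired puncture the two metrics have the form $(|dz|/(|z|\log|z|))^2$, each in its own cusp coordinate. These coordinates differ by a biholomorphic germ fixing $0$, so $u\to0$. By Lemma \ref{area} also $S\to0$. Thus $v$ and $\Theta$ tend to zero at such a puncture.

{\bf The maximum principle.} Put $A=1+2C_1+C_2$, and choose $\ell_0\le1/5$ with $\sqrt6A\ell_0^3\le1/2$. The function $b=A\ell^3\Theta$ satisfies $0<b\le1/2$ and $Db\le b$ by (\ref{barrier}). We claim that $|v|\le b$ on $R(3\pi/4)$.

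Otherwise $\sigma v-b$ is positive somewhere, for a sign $\sigma=\pm1$. It tends to zero at the punctures, so it attains a positive maximum. By (\ref{twin}) its value at a boundary point is smaller than its value at the twin. The maximum is therefore interior. There $\sigma v>b$, which gives $\sigma(e^v-1)\ge1-e^{-b}\ge\frac34b$. Using (\ref{pde}), $\phi\ge0$ and $|Q|<\frac12b$, we find at the maximum
\[
b\ge Db\ge\sigma Dv\ge\tfrac32b-|Q|>b.
\]
This contradiction proves the claim.

{\bf The gradient.} By the claim and (\ref{pde}), $|v|+|Dv|\le C_3\ell^3\Theta$ on $R(3\pi/4)$. Given $q\in R(\pi/2)$, uniformize its component of $R$ by the unit disc, with $0$ over $q$. The disc of Euclidean radius $1/5$ has hyperbolic radius $\log\frac32$, which is the distance between the horocycles $\theta=\pi/2$ and $\theta=3\pi/4$. This disc therefore projects into $R(3\pi/4)$, and on it $\Theta\le\frac32\Theta(q)$ by (\ref{barrier}). Applying (B) to the lift of $v$ gives $|\nabla v(q)|\le C_4\ell^3\Theta(q)$.
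\end{proof}

It remains to restate the result in terms of grafting and melding, as defined in \cite[Secs.~2, 3]{OW}. Let $\eta(a)$ be a smooth function equal to $1$ for $a\le a_0<0$ and to $0$ for $a\ge0$, and suppose that $|t_k|\le e^{2a_0}c_*^2$ for all $k$. On a plumbing disc of the $k^{th}$ pair, with coordinate $z$, put
\[
\eta_1=\eta\bigl(\log(|z|/c_*)\bigr),\qquad \eta_2=\eta\bigl(a_0+\log(c_*|z|/|t_k|)\bigr).
\]

\begin{definition}\label{meld}
The grafted metric $dg_t^2$ equals $(ds^2)^{1-\eta_1}(ds_t^2)^{\eta_1}$ on each half $\{\theta\le\pi/2\}$ of a collar, and equals $ds^2$ off the collars. For a paired puncture $p$, let
\[
E_p^\#=\begin{cases}
(1-\eta_1)y^2+(1-\eta_2)(E_p-y^2)&\text{on the plumbing disc at }p,\\
(1-\eta_2)E_p&\text{on the other plumbing discs.}
\end{cases}
\]
The melding $E_p^\dagger$ has the value $E_p^\#(q)+E_p^\#(q')$ at the point of a collar represented by twins $q,q'$, and equals $E_p$ off the collars.
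\end{definition}

The intrinsic $C^1$-norm of a function $f$ on $R_t$ is $\sup|f|+\sup|df|$. On $R(\pi/2)$ the metrics $ds^2$, $dg_t^2$ and $ds^2_{hyp}$ are uniformly comparable, by Definition \ref{meld} and Theorem \ref{subst}, so any of them may be used to measure $df$. Since $\ell_k^2/3=\frac{4\pi^4}{3}(\log|t_k|)^{-2}$ and $\ell^3\le\sum_k\ell_k^3$, the next statement gives the Theorem of the Introduction.

\begin{theorem}\label{main}
Let $S^\dagger=\sum_k\ell_k^2(E^\dagger_{k,1}+E^\dagger_{k,2})$. For $t$ as above with $\ell\le\ell_0$,
\[
ds^2_{hyp}=dg_t^2\bigl(1+\tfrac13S^\dagger+O(\ell^3)\bigr)
\]
in the intrinsic $C^1$-norm on $R_t$, with a constant depending only on $c_*$ and $\eta$.
\end{theorem}

\begin{proof}
It suffices to work on $R(\pi/2)$. Write $f=O_1(h)$ if $|f|+|\nabla f|\le Ch$ pointwise, with $C$ depending only on $c_*$ and $\eta$.

If $q\in R(\pi/2)$ lies in a plumbing disc, then $|z|\ge|t_k|^{1/2}$ at $q$ and $|w|\le|t_k|^{1/2}$ at its twin $q'$. Hence $\eta_2(q)=0$ and $\eta_1(q')=1$. Definition \ref{meld} now reads
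\[
dg_t^2=e^{\eta_1\phi(\theta^2)}ds^2,\qquad S^\dagger=S-\eta_1\theta^2+\beta\tilde r,
\]
where $\tilde r(q)=r(q')$ and $\beta(q)=1-\eta_2(q')=1-\eta(a_0+\log(c_*/|z|))$. Off the plumbing discs the same formulas hold with the $\eta_1$ and $\beta$ terms omitted. Put $\psi(x)=\phi(x)-x/3$, so that $\psi(0)=\psi'(0)=0$. We obtain the identity
\begin{equation}\label{ident}
\log\frac{ds^2_{hyp}}{dg_t^2}-\frac13S^\dagger=v-\frac13\beta\tilde r+\bigl(\psi(S)-\eta_1\psi(\theta^2)\bigr).
\end{equation}
We check that each of the three terms on the right is $O_1(\ell^3)$. For $v$ this follows from Theorem \ref{subst}.

The functions $\eta_1$ and $\beta$ depend on $y$ alone and not on $t$. Both equal $1$ for $y\ge Y$, for some $Y\ge1$ determined by $c_*$ and $a_0$. Hence both are $O_1(1)$. The twin has height $y'\ge\pi/(2\ell)$, so $\tilde r\le16\ell^3/\pi$ by Lemma \ref{area}. The map $q\mapsto q'$ multiplies $ds$-lengths by $y/y'\le1$, so $|\nabla\tilde r|\le2\tilde r$. Thus $\beta\tilde r=O_1(\ell^3)$.

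For the last term, consider first the parts $\{y>Y\}$ of the plumbing discs. There $\eta_1=1$ and $S=\theta^2+r$. The difference $\psi(S)-\psi(\theta^2)$ and its gradient
\[
\bigl(\psi'(S)-\psi'(\theta^2)\bigr)\nabla(\theta^2)+\psi'(S)\nabla r
\]
are both $O(Sr)$, by the mean value theorem and Lemma \ref{area}. By (\ref{defect}) and (\ref{barrier}) this is $O(\ell^3)$. On the rest of $R(\pi/2)$, both $S$ and (where defined) $\theta^2$ are $O_1(\ell^2)$, so $\psi(S)$ and $\eta_1\psi(\theta^2)$ are each $O_1(\ell^4)$.

Finally $S^\dagger=O_1(\ell^2)$: on the first set it equals $r+\tilde r$, and on the second each of its three terms is $O_1(\ell^2)$. Exponentiating (\ref{ident}) gives
\[
\frac{ds^2_{hyp}}{dg_t^2}=\exp\bigl(\tfrac13S^\dagger+O_1(\ell^3)\bigr)=1+\tfrac13S^\dagger+O_1(\ell^3).\qedhere
\]
\end{proof}

{\bf Comparison with the curvature correction method.} The proof in \cite{OW} takes three results from \cite{Wlp}: the expansion of the curvature of $dg_t^2$, the expansion of the solution of the curvature correction equation, and uniform $C^1$ estimates for $(D_{graft}-2)^{-1}$, where $D_{graft}$ is the Laplacian of $dg_t^2$. It bounds the Eisenstein series by means of their cusp expansion, a mean value inequality, the maximum principle and interior estimates. It then computes $(D_{graft}-2)E^\dagger$ and matches the terms containing derivatives of $\eta$ with those in the curvature.

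In the argument above the area count supplies all the bounds for the Eisenstein series, and the chain rule identity (\ref{pde}) replaces both curvature and Laplacian computations. No operator is inverted. The cutoffs enter only through (\ref{ident}), after the differential equation has been dealt with. The approximation is also sharper away from the collars. At bounded height $\Theta=O(\ell)$, and Theorem \ref{subst} gives there
\[
ds^2_{hyp}=ds^2\Bigl(1+\sum_{k=1}^n\frac{\ell_k^2}{3}(E_{k,1}+E_{k,2})+O(\ell^4)\Bigr),
\]
with a constant depending only on the bound for the height.

\end{document}
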